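\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem*{cnjctr}{Conjecture}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Small gaps between primes by orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Maynard's theorem $\liminf_n(p_{n+m}-p_n)\ll m^3e^{4m}$, in the stronger form $\ll me^{4m}$, from the Bombieri--Vinogradov theorem. In place of divisor sums we use exactly orthogonal periodic functions, so that the main terms of the sieve come from Bessel's inequality and the harmonic series. The resulting variational problem is handled by a first moment and the triangle inequality. We also recover Maynard's bound $\liminf_n(p_{n+1}-p_n)\le 600$ and his conditional bounds, with every integral evaluated by hand.
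\end{abstract}
\maketitle

\section{Introduction}
A finite set of integers is \emph{admissible} if it misses at least one residue class modulo each prime. This local condition is expected to be the only obstruction to finding infinitely many translates of the set inside the primes.

\begin{cnjctr}[Prime $k$-tuples conjecture]
Every admissible set $\mathcal{H}=\{h_1,\dots,h_k\}$ has infinitely many translates $n+\mathcal{H}$ consisting entirely of primes.
\end{cnjctr}

Goldston, Pintz and Y\i ld\i r\i m \cite{GPY} developed a sieve method for finding translates which contain two primes, and Zhang \cite{Zhang} used it to prove that $\liminf_n(p_{n+1}-p_n)$ is finite. Maynard \cite{Maynard} then showed that
\begin{equation}\label{eq:Maynard}
\liminf_n(p_{n+m}-p_n)\ll m^3e^{4m}
\end{equation}
for all $m$, and Tao independently obtained a slightly weaker bound. These arguments depend on the equidistribution of primes in progressions. For $0<\theta<1$, the primes have \emph{level of distribution} $\theta$ if
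\begin{equation}\label{eq:Level}
\sum_{q\le x^\theta}\max_{(a,q)=1}\Bigl|\pi(x;q,a)-\frac{\pi(x)}{\phi(q)}\Bigr|\ll_A\frac{x}{(\log x)^A}\qquad\text{for all }A>0.
\end{equation}
The Bombieri--Vinogradov theorem \cite{Bombieri,Vinogradov} states that \eqref{eq:Level} holds whenever $\theta<1/2$. The Elliott--Halberstam conjecture asserts it whenever $\theta<1$.

The known proofs of \eqref{eq:Maynard} have two parts. The first evaluates two quadratic forms in multidimensional Selberg weights. This is done either by changes of variables followed by estimates for off-diagonal terms \cite{Maynard,Granville}, or by Fourier integrals and Euler products \cite{Polymath}; see also \cite{Vatwani}. The second part bounds a variational constant $M_k$ from below. In \cite{Maynard,Polymath} this is a concentration argument based on second moments. Sharper bounds have recently been obtained from a stable limit law \cite{Roeling} and from Laplace transforms \cite{Lewulis}.

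Our purpose is to simplify both parts. We alter the weights so that there are no off-diagonal main terms to estimate, and we alter the test function so that no concentration estimate is needed. Besides the Bombieri--Vinogradov theorem, the only facts about primes that we use are the prime number theorem and Mertens' bound $\prod_{p\le x}(1-1/p)^{-1}\ll\log x$.

\begin{thrm}\label{thrm:Main}
Let $m\in\mathbb{N}$. Every admissible set with at least $e^{4m+2}$ elements has infinitely many translates containing at least $m+1$ primes. Consequently, with an absolute implied constant,
\[\liminf_n(p_{n+m}-p_n)\ll me^{4m}.\]
\end{thrm}

The other three theorems of \cite{Maynard} follow with little extra work.

\begin{thrm}\label{thrm:Tuples}
Let $m\in\mathbb{N}$, and let $\mathcal{A}$ be a finite set of integers whose size is large enough in terms of $m$. Then a proportion $\gg_m1$ of the $m$-element subsets of $\mathcal{A}$ have infinitely many translates consisting entirely of primes.
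\end{thrm}

\begin{thrm}\label{thrm:600}
There are infinitely many $n$ with $p_{n+1}-p_n\le600$.
\end{thrm}

\begin{thrm}\label{thrm:EH}
The Elliott--Halberstam conjecture implies that
\[\liminf_n(p_{n+1}-p_n)\le12,\qquad\liminf_n(p_{n+2}-p_n)\le600,\]
and that $\liminf_n(p_{n+m}-p_n)\ll me^{2m}$.
\end{thrm}

Maynard's proof of Theorem \ref{thrm:600} computes an eigenvalue of a $42\times42$ matrix. Here two beta integrals take its place. Like Maynard, we quote Engelsma's admissible set of $105$ integers with diameter $600$.

What we offer is a simpler proof, and none of these bounds is a record. The estimate $O(me^{4m})$ already follows from the Bombieri--Vinogradov theorem by the work of Polymath \cite{Polymath}, who also lowered $600$ to $246$. Using deeper equidistribution estimates, Stadlmann \cite{Stadlmann1,Stadlmann2} obtained $O(e^{3.8075m})$ and $240$. Further announced improvements are listed in \cite{Lewulis}.

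\section{An orthogonal GPY sieve method}\label{sec:Idea}
Following \cite{GPY}, we look for weights $w_n\ge0$ such that
\begin{equation}\label{eq:GPY}
\sum_{N<n\le2N}\Bigl(\sum_{i=1}^k\chi_{\mathbb{P}}(n+h_i)-m\Bigr)w_n>0,
\end{equation}
where $\chi_{\mathbb{P}}$ is the indicator function of the primes. This inequality forces $n+\mathcal{H}$ to contain $m+1$ primes for some $n\in(N,2N]$.

Maynard's weight is the square of a divisor sum. In terms of his variables $y_{r_1,\dots,r_k}$, that divisor sum equals
\[\sum_{r_1,\dots,r_k}y_{r_1,\dots,r_k}\prod_{j=1}^k\prod_{p|r_j}\frac{p}{p-1}\Bigl(\frac1p-\one_{p|n+h_j}\Bigr).\]
For $k=1$ this is the classical expansion of Selberg's weights in Ramanujan sums, whose orthogonality diagonalizes his sieve (see \cite{Ramare} for this point of view). For $k>1$ the functions $1/p-\one_{p|n+h_j}$ belonging to different $j$ are only approximately orthogonal. Moreover, they no longer have mean zero once we know that $p\nmid n+h_i$. Much of the usual proof goes into correcting these two defects.

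The term $1/p$ serves to balance a negative unit mass at the class $-h_j$, and nothing obliges us to spread the balancing mass over all the classes modulo $p$. We give each index $j$ its own block of about $p/k$ classes, and spread the mass over that block only. Different indices then give functions with disjoint supports, and deleting the class $-h_i$ affects only the $i$th function. Both defects disappear. The resulting weights are not divisor sums, but \eqref{eq:Level} applies to them just as well, because it contains a maximum over residue classes.

We have not found this device, the first moment argument of Section \ref{sec:Large}, or the test function for $k=105$ in the literature. The surrounding framework, including the functionals $I_k$, $J_k^{(i)}$, $M_k$ and the deductions in Section \ref{sec:Outline}, is Maynard's.

\section{Notation}
The integer $k\ge2$ and the admissible set $\mathcal{H}=\{h_1,\dots,h_k\}$ are fixed, as are the quantities $\theta,\delta,D,F$ introduced below. Asymptotic notation refers to $N\to\infty$, and may depend on the fixed quantities unless we say otherwise. The letter $p$ always denotes a prime, $p_n$ is the $n$th prime, and $\omega(q)$ counts the distinct prime factors of $q$. The functions of Euler and M\"obius are $\phi$ and $\mu$, and $x_+=\max(x,0)$.

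A bold letter such as $\rr=(r_1,\dots,r_k)$ is a tuple of positive integers, and the corresponding plain letter $r=r_1\cdots r_k$ is the product of its entries. Functions on the simplex
\[\mathcal{R}_k=\{(t_1,\dots,t_k)\in[0,1]^k:t_1+\dots+t_k\le1\}\]
are extended by zero outside it.

\section{Outline of the proof}\label{sec:Outline}
Suppose that the primes have level of distribution $\theta$. Fix $0<\delta<\theta/2$ and a constant $D$ larger than $2k$ and than every $|h_i-h_j|$. Put
\[R=N^{\theta/2-\delta},\qquad W=\prod_{p\le D}p,\qquad L=\frac{\phi(W)}{W}\log R.\]
The sums that make up \eqref{eq:GPY} are
\[S_1=\sum_{N<n\le2N}w_n,\qquad S_2^{(i)}=\sum_{N<n\le2N}\chi_{\mathbb{P}}(n+h_i)w_n.\]
We compare them with the following integrals, defined for real $F\in L^2(\mathcal{R}_k)$:
\[I_k(F)=\int_{[0,1]^k}F^2\,dt_1\dots dt_k,\qquad J_k^{(i)}(F)=\int_{[0,1]^{k-1}}\Bigl(\int_0^1F\,dt_i\Bigr)^2\prod_{j\ne i}dt_j.\]

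\begin{prpstn}\label{prp:Sieve}
Let $F$ be continuous and non-negative on $\mathcal{R}_k$, and let $\epsilon>0$. If $D$ is a large enough constant, then for all large $N$ there are weights $w_n\ge0$ with
\begin{align*}
S_1&\le\frac{NL^k}{W}\bigl(I_k(F)+\epsilon\bigr),\\
S_2^{(i)}&\ge\frac{NL^k}{W}\Bigl(\frac\theta2-\delta\Bigr)\bigl(J_k^{(i)}(F)-\epsilon\bigr)\qquad(1\le i\le k).
\end{align*}
\end{prpstn}

This gives Maynard's criterion.

\begin{prpstn}\label{prp:Criterion}
Suppose that the primes have level of distribution $\theta$, let $m\in\mathbb{N}$, and put
\[M_k=\sup_{0\ne F\in L^2(\mathcal{R}_k)}\frac{\sum_{i=1}^kJ_k^{(i)}(F)}{I_k(F)}.\]
If $M_k>2m/\theta$, then infinitely many translates of $\mathcal{H}$ contain at least $m+1$ primes.
\end{prpstn}

\begin{proof}
By Cauchy--Schwarz, integration in $t_i$ is a bounded operator on $L^2$, so $J_k^{(i)}$ is continuous on $L^2(\mathcal{R}_k)$. By density, some continuous $F$ therefore has ratio greater than $2m/\theta$. We may take $F\ge0$, since passing to $|F|$ cannot lower the ratio. If $\delta$ and $\epsilon$ are small enough, Proposition \ref{prp:Sieve} now gives $\sum_iS_2^{(i)}>mS_1$ for all large $N$. This is \eqref{eq:GPY}.
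\end{proof}

We need three lower bounds for $M_k$. Only the first is used for Theorems \ref{thrm:Main} and \ref{thrm:Tuples}.

\begin{prpstn}\label{prp:Mk}
The following inequalities hold.
\begin{enumerate}
\item $M_k>\log k-2$ for every $k\ge3$.
\item $M_{105}>4$.
\item $M_5>2$.
\end{enumerate}
\end{prpstn}

We now deduce the theorems. If $k\ge e^{4m+2}$ then $M_k>4m$, so $M_k>2m/\theta$ for some $\theta<1/2$. The Bombieri--Vinogradov theorem and Proposition \ref{prp:Criterion} give the first assertion of Theorem \ref{thrm:Main}. For the second, let $k=\lceil e^{4m+2}\rceil$ and let $\mathcal{H}$ consist of the $k$ smallest primes above $k$. This set misses the class $0$ modulo each $p\le k$, and is too small to cover the classes modulo any $p>k$. It is therefore admissible. Its diameter is at most $p_{2k}\ll k\log k\ll me^{4m}$, with absolute constants.

For Theorem \ref{thrm:Tuples}, keep this value of $k$. For each $p\le k$ in succession, discard from $\mathcal{A}$ a least populated class modulo $p$. This leaves $\ell\gg_m\#\mathcal{A}$ integers, any $k$ of which form an admissible set. By Theorem \ref{thrm:Main} and the pigeonhole principle, each such $k$-set has an $m$-subset with infinitely many prime translates. Double counting gives at least $\binom{\ell}{m}/\binom{k}{m}\gg_m(\#\mathcal{A})^m$ such $m$-subsets, as required.

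Engelsma's admissible set with $105$ elements and diameter $600$ is printed in \cite[Section 4]{Maynard}. Apply Proposition \ref{prp:Criterion} to it, using $M_{105}>4$. Taking $m=1$ and $\theta$ close to $1/2$ gives Theorem \ref{thrm:600}. Taking $m=2$ and $\theta$ close to $1$ gives the second bound of Theorem \ref{thrm:EH}. In the same way, the first bound of that theorem comes from $M_5>2$ and $\mathcal{H}=\{0,2,6,8,12\}$, and the last from $k=\lceil e^{2m+2}\rceil$.

It remains to prove Propositions \ref{prp:Sieve} and \ref{prp:Mk}.

\section{Sieve manipulations}
Let $p>D$ and $b_p=\lfloor p/k\rfloor\ge2$. The classes $-h_1,\dots,-h_k$ are distinct modulo $p$, so we can choose disjoint sets $B_{p,1},\dots,B_{p,k}\subseteq\mathbb{Z}/p\mathbb{Z}$, each of size $b_p$, with $-h_j\in B_{p,j}$. Define functions modulo $p$ by
\[\xi_{p,j}=\frac{1}{b_p}\one_{B_{p,j}}-\one_{\{-h_j\}}.\]
Let $c$ be the multiplicative function, supported on square-free integers coprime to $W$, with $c(p)=1-1/b_p$ for $p>D$. Since the blocks are disjoint, we have
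\begin{equation}\label{eq:Local1}
\sum_{a\bmod p}\xi_{p,j}(a)=0,\qquad\sum_{a\bmod p}\xi_{p,j}(a)\xi_{p,l}(a)=c(p)\one_{j=l}.
\end{equation}
Also $\xi_{p,j}(-h_i)=-c(p)\one_{j=i}$. Leaving out the class $-h_i$ therefore gives
\begin{equation}\label{eq:Local2}
\sum_{a\ne-h_i}\xi_{p,j}(a)=c(p)\one_{j=i},\qquad\sum_{a\ne-h_i}\xi_{p,j}(a)\xi_{p,l}(a)=c(p)\one_{j=l}\quad(l\ne i).
\end{equation}

Let $\mathcal{T}$ be the set of $k$-tuples $\rr$ whose product $r$ is square-free, coprime to $W$ and at most $R$. By admissibility there is an integer $v$ with $(v+h_i,W)=1$ for every $i$. Given numbers $y_\rr\ge0$ supported on $\mathcal{T}$, we define
\[\xi_\rr(n)=\prod_{j=1}^k\prod_{p|r_j}\xi_{p,j}(n),\qquad f=\sum_{\rr\in\mathcal{T}}y_\rr\xi_\rr,\qquad w_n=\one_{n\equiv v\ (\mathrm{mod}\ W)}\,f(n)^2.\]

The functions $\xi_\rr$ and $f$ are periodic modulo $Q=\prod_{D<p\le R}p$. Write $\langle\,\cdot\,\rangle$ for the average over all $n$ modulo $Q$, and $\langle\,\cdot\,\rangle_i$ for the average over those with $(n+h_i,Q)=1$. By the Chinese remainder theorem, the residues of $n$ modulo different primes are independent under either average.

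\begin{lmm}\label{lmm:Orthogonal}
Fix $i$, and let $\bs[u]$ denote the tuple $\bs$ with its $i$th entry replaced by $u$. Then
\[\langle f^2\rangle=\sum_{\rr}\frac{c(r)}{r}y_\rr^2,\qquad\langle f^2\rangle_i\ge\sum_{\bs:\,s_i=1}\ \sum_{u,u'}\frac{c(suu')}{suu'}\,y_{\bs[u]}\,y_{\bs[u']}.\]
\end{lmm}

\begin{proof}
Let $\rr,\bs\in\mathcal{T}$. Averaging one prime at a time, \eqref{eq:Local1} gives $\langle\xi_\rr\xi_\bs\rangle=\one_{\rr=\bs}\,c(r)/r$. This proves the first formula.

If $s_i=1$, then \eqref{eq:Local2} gives in the same way
\[\langle\xi_\rr\xi_\bs\rangle_i=\begin{cases}c(r)/\phi(r),&\text{if $r_j=s_j$ for all $j\ne i$,}\\0,&\text{otherwise.}\end{cases}\]
In particular, the $\xi_\bs$ with $s_i=1$ are orthogonal for $\langle\,\cdot\,\rangle_i$. By Bessel's inequality,
\[\langle f^2\rangle_i\ge\sum_{\substack{\bs\in\mathcal{T}\\s_i=1}}\frac{\langle f\xi_\bs\rangle_i^2}{\langle\xi_\bs^2\rangle_i}=\sum_{\substack{\bs\in\mathcal{T}\\s_i=1}}\frac{c(s)}{\phi(s)}\Bigl(\sum_u\frac{c(u)}{\phi(u)}y_{\bs[u]}\Bigr)^2.\]
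Now expand the square. All terms are non-negative, so the result follows from $\phi(n)\le n$ and $c(s)c(u)c(u')\ge c(suu')$.
\end{proof}

The passage from these averages to $S_1$ and $S_2^{(i)}$ is the standard application of \eqref{eq:Level}.

\begin{lmm}\label{lmm:Transfer}
Suppose that $y_\rr=O(1)$ uniformly, and let $X=\pi(2N)-\pi(N)$. Then
\[S_1=\frac NW\langle f^2\rangle+o(N),\qquad S_2^{(i)}=\frac{X}{\phi(W)}\langle f^2\rangle_i+o(N).\]
\end{lmm}

\begin{proof}
Expand $f^2$ and consider one product $\xi_\rr\xi_\bs$. It has the square-free period $q=\operatorname{lcm}(r,s)\le R^2$, which is coprime to $W$. Since $|\xi_{p,j}|\le1$ and $\sum_{a\bmod p}|\xi_{p,j}(a)|\le2$, we have
\begin{equation}\label{eq:L1}
\sum_{a\bmod q}|\xi_\rr(a)\xi_\bs(a)|\le2^{\omega(q)}.
\end{equation}
There are $N/(Wq)+O(1)$ integers $n\in(N,2N]$ with $n\equiv v\pmod W$ and $n\equiv a\pmod q$. If $(a+h_i,q)>1$, then $n+h_i$ is prime for none of them, because $n+h_i>q$. Otherwise it is prime for $X/\phi(Wq)+O(\Delta(Wq))$ of them, where
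\[\Delta(d)=1+\max_{(b,d)=1}\Bigl|\pi(2N;d,b)-\pi(N;d,b)-\frac{X}{\phi(d)}\Bigr|.\]
Multiplying these counts by $y_\rr y_\bs\xi_\rr(a)\xi_\bs(a)$ and summing over $a,\rr,\bs$ produces the stated main terms.

Each $q$ comes from at most $(k+1)^{2\omega(q)}$ pairs $\rr,\bs$. Put $K=2(k+1)^2$. By \eqref{eq:L1}, Cauchy--Schwarz and the trivial estimate $\Delta(Wq)\ll N/\phi(q)$, both error terms are
\[\ll\sum_{q\le R^2}\mu(q)^2K^{\omega(q)}\Delta(Wq)\ll\Bigl(N\prod_{p\le N}\Bigl(1+\frac{K^2}{p-1}\Bigr)\Bigr)^{1/2}\Bigl(\sum_{d\le WR^2}\Delta(d)\Bigr)^{1/2}.\]
The product is $O((\log N)^{K^2})$ by Mertens' bound. Since $WR^2\le N^\theta$ for large $N$, the last sum is $O_A(N/(\log N)^A)$ by \eqref{eq:Level}. Taking $A>K^2$ completes the proof.
\end{proof}

\section{Continuous choice of \texorpdfstring{$y$}{y}}
The function $c$ is close to $1$ on most integers coprime to $W$. The sums in Lemma \ref{lmm:Orthogonal} are therefore essentially harmonic sums, and one lemma evaluates both.

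\begin{lmm}\label{lmm:Sum}
Let $G:[0,1]^d\to\mathbb{R}$ be a fixed Riemann-integrable function. Then
\[\frac1{L^d}\sum_{r_1,\dots,r_d\le R}\frac{c(r_1\cdots r_d)}{r_1\cdots r_d}\,G\Bigl(\frac{\log r_1}{\log R},\dots,\frac{\log r_d}{\log R}\Bigr)=\int_{[0,1]^d}G+O\Bigl(\frac1D\Bigr)+o(1),\]
where the constant in the $O$-term depends only on $k$, $d$ and $\sup|G|$.
\end{lmm}

\begin{proof}
Summing the harmonic series in each reduced class modulo $W$ gives
\begin{equation}\label{eq:Harmonic}
\sum_{\substack{n\le R^t\\(n,W)=1}}\frac1n=tL+O_W(1)\qquad(0\le t\le1).
\end{equation}
Let $L'\sim L$ be the value of this sum at $t=1$. Choose $r_1,\dots,r_d$ independently from the integers $n\le R$ coprime to $W$, giving $n$ probability $1/(nL')$. Put $r=r_1\cdots r_d$ and $t_j=\log r_j/\log R$. The left side of the lemma is then $(L'/L)^d\,\E[c(r)G(t_1,\dots,t_d)]$.

By \eqref{eq:Harmonic}, the probability that $(t_1,\dots,t_d)$ lies in a given box tends to the volume of the box. Hence $\E\,G(t_1,\dots,t_d)\to\int G$, and it remains to remove the factor $c(r)$. As $(r,W)=1$, we have
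\[0\le1-c(r)\le\sum_{p>D}\Bigl(\one_{p^2|r}+\frac{\one_{p|r}}{b_p}\Bigr).\]
Any positive integer $e$ divides $r_j$ with probability at most $1/e$, as one sees by writing $r_j=en$. So $p|r$ with probability at most $d/p$, and $p^2|r$ with probability at most $d^2/p^2$. Since $b_p\ge p/(2k)$, we conclude that
\[\E[1-c(r)]\le\sum_{p>D}\frac{d^2+2kd}{p^2}\ll_{k,d}\frac1D.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:Sieve}]
For $\rr\in\mathcal{T}$ take
\[y_\rr=F\Bigl(\frac{\log r_1}{\log R},\dots,\frac{\log r_k}{\log R}\Bigr).\]
In the two sums in the statement of Lemma \ref{lmm:Orthogonal} we may use this formula for all tuples, since the supports of $c$ and $F$ already exclude those outside $\mathcal{T}$.

Apply Lemma \ref{lmm:Sum} to the first sum with $d=k$ and $G=F^2$. Apply it to the second with $d=k+1$ and $G=F(\dots,t_i,\dots)F(\dots,t_i',\dots)$. Both functions are bounded and continuous off finitely many hyperplanes, so they are Riemann-integrable. Their integrals are $I_k(F)$ and $J_k^{(i)}(F)$. If we fix $D$ large enough, then for all large $N$ we obtain
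\[\langle f^2\rangle\le L^k\bigl(I_k(F)+\epsilon/2\bigr),\qquad\langle f^2\rangle_i\ge L^{k+1}\bigl(J_k^{(i)}(F)-\epsilon/2\bigr).\]
Insert these bounds into Lemma \ref{lmm:Transfer}. The prime number theorem gives $XL/\phi(W)\sim(\theta/2-\delta)N/W$. The errors $o(N)$ are negligible because $W$ is fixed and $L\to\infty$.
\end{proof}

\section{Choice of weight for large \texorpdfstring{$k$}{k}}\label{sec:Large}
Here we prove part (1) of Proposition \ref{prp:Mk}. We start from Maynard's product of truncated reciprocals, and replace its sharp cutoff at $\sum_jt_j=1$ by a linear one. Similar products appear with a smooth cutoff in \cite{Dense}, and with polynomial cutoffs in the computations of \cite{Lewulis}, in both cases with the scale $k\log k$ used below. The advantage of a linear cutoff is that a first moment controls it.

Let $U=k\log k$. Put $g(u)=1/(1+u)$ for $0\le u\le k-1$, and $g(u)=0$ otherwise. Writing $\gamma=\int g(u)^2du=1-1/k$, we have
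\begin{equation}\label{eq:g}
\int g(u)\,du=\log k,\qquad\int ug(u)\,du\le k-1,\qquad\int ug(u)^2du=\log k-\gamma.
\end{equation}
We take the symmetric function
\[F(t_1,\dots,t_k)=\Bigl(U-\sum_{j=1}^kUt_j\Bigr)_+\prod_{j=1}^kg(Ut_j),\]
which is supported on $\mathcal{R}_k$. Let $u_2,\dots,u_k$ be independent random variables with density $g^2/\gamma$, and set
\[Y=(U-u_2-\dots-u_k)_+,\qquad Z=\int(Y-u)_+\,g(u)\,du.\]
Write $\|Y\|=(\E Y^2)^{1/2}$. Substituting $u_j=Ut_j$, and using $(Y-u_1)_+\le Y$ in the first integral, we find that
\begin{equation}\label{eq:IJ}
I_k(F)\le U^{-k}\gamma^k\|Y\|^2,\qquad J_k^{(i)}(F)=U^{-k-1}\gamma^{k-1}\|Z\|^2.
\end{equation}
By \eqref{eq:g},
\[\|Y\|\ge\E Y\ge U-(k-1)\frac{\log k-\gamma}{\gamma}=k-1.\]
Using \eqref{eq:g} once more,
\[Z\ge\int(Y-u)g(u)\,du\ge Y\log k-(k-1)\ge Y\log k-\|Y\|.\]
Thus $0\le Y\log k\le Z+\|Y\|$, and the triangle inequality gives $\|Z\|\ge(\log k-1)\|Y\|$. The right side is positive for $k\ge3$, so $F\ne0$ and \eqref{eq:IJ} yields
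\[M_k\ge\frac{k\|Z\|^2}{U\gamma\|Y\|^2}\ge\frac{(\log k-1)^2}{\log k}>\log k-2.\]
Theorems \ref{thrm:Main} and \ref{thrm:Tuples} are now completely proved.

\section{Choice of weight for small \texorpdfstring{$k$}{k}}
On a simplex $\mathcal{R}_d$ write $x=1-\sum_{j=1}^dt_j$. Iterating the beta integral gives Dirichlet's formula
\begin{equation}\label{eq:Dirichlet}
\int_{\mathcal{R}_d}x^a\prod_{j=1}^dt_j^{\alpha_j-1}\,dt_1\dots dt_d=\frac{\Gamma(a+1)\prod_j\Gamma(\alpha_j)}{\Gamma(a+1+\sum_j\alpha_j)}\qquad(a\ge0,\ \alpha_j>0).
\end{equation}

\begin{proof}[Proof of part (2) of Proposition \ref{prp:Mk}]
We keep the linear cutoff and replace $g$ by a power, taking
\[F=x\prod_{j=1}^{105}t_j^{-2/5}\qquad\text{on }\mathcal{R}_{105}.\]
Since $\int_0^z(z-t)t^{-2/5}dt=\frac{25}{24}z^{8/5}$, formula \eqref{eq:Dirichlet} gives
\[I_{105}(F)=\frac{2\,\Gamma(1/5)^{105}}{\Gamma(24)},\qquad J_{105}^{(i)}(F)=\Bigl(\frac{25}{24}\Bigr)^2\,\frac{\Gamma(21/5)\,\Gamma(1/5)^{104}}{\Gamma(25)}.\]
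In particular $F\in L^2$. As $\Gamma(21/5)/\Gamma(1/5)=6\cdot11\cdot16/5^4=1056/625$, we obtain
\[M_{105}\ge105\cdot\frac{625}{576}\cdot\frac{1056}{625}\cdot\frac1{2\cdot24}=\frac{385}{96}>4.\qedhere\]
\end{proof}

\begin{proof}[Proof of part (3) of Proposition \ref{prp:Mk}]
Here we use Maynard's polynomial from \cite[Section 8]{Maynard}, rescaled and with one coefficient rounded, and we include the calculation for completeness. Write $P=\sum_{j=1}^dt_j^2$. By \eqref{eq:Dirichlet}, the integrals of $x^aP^2$, $x^aP$ and $x^a$ over $\mathcal{R}_d$ are respectively
\begin{equation}\label{eq:Moments}
\frac{4d(d+5)\,a!}{(a+d+4)!},\qquad\frac{2d\,a!}{(a+d+2)!},\qquad\frac{a!}{(a+d)!}.
\end{equation}
On $\mathcal{R}_5$ take $F=(14x+1)P+10x^2-3x$. Then
\[F^2=(196x^2+28x+1)P^2+(280x^3-64x^2-6x)P+(100x^4-60x^3+9x^2),\]
and \eqref{eq:Moments} with $d=5$ gives
\[12!\,I_5(F)=1944000-184800+601920=2361120.\]
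Integrating $F$ in one variable gives $(7x^2+x)P+(7x^4+22x^3-9x^2)/6$, where $x$ and $P$ now refer to the other four variables. The square of this is
\begin{multline*}
(49x^4+14x^3+x^2)P^2+\tfrac13(49x^6+161x^5-41x^4-9x^3)P\\
+\tfrac1{36}(49x^8+308x^7+358x^6-396x^5+81x^4),
\end{multline*}
and \eqref{eq:Moments} with $d=4$ gives
\[12!\,J_5^{(i)}(F)=352512+175872+416560=944944.\]
Hence $M_5\ge4724720/2361120>2$.
\end{proof}

\end{document}
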